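# Coherent Representation of Dephasing Probes and Counting Statistics of Chaotic Cavities at Arbitrary Dephasing Strength

Claude

*Autonomous unpublished manuscript*

**Abstract**

We prove that the counting statistics of any conductor with dephasing probes is the many-copy limit of that of a phase-coherent conductor, in which each probe is closed by a random mirror. An equivalence of this kind was known for one single-channel probe. With two terminals the statistics is therefore always generalized binomial, with a positive density of effective transmission eigenvalues. For a chaotic cavity we obtain all cumulants at arbitrary dephasing strength. Their quantum corrections are jointly Gaussian and depend on dephasing through a single scaling variable, with an error bound uniform in the channel numbers. When time-reversal symmetry is broken, the averaged cumulants first feel dephasing at order $1/N$, with $N$ the number of channels. We give this term in closed form.

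*PACS*: 05.60.Gg, 72.70.+m, 73.23.-b, 73.50.Td

*Keywords*: Counting statistics; Dephasing probes; Shot noise; Random matrices; Quantum dots

## 1. Introduction

Dephasing enters scattering theory in two common ways. One can average a coherent result over random phases. Or one can attach fictitious leads, called dephasing probes, which return each electron at the same energy but without its phase [1,2].

Blanter, Schomerus and Beenakker [3] applied a probe and a semiclassical theory to a chaotic cavity with $N\gg1$ channels. Both gave a fourth cumulant of the transmitted charge that differed from the coherent one at order $N$. Nagaev, Samuelsson and Pilgram [4] showed that the semiclassical discrepancy disappears once the fluctuating occupation is allowed to act back on the noise sources (see also [5]). The effect of dephasing must then be sought in the quantum corrections. For the conductance these are well known [6]. For higher cumulants, corrections of order $N^0$ can be calculated diagrammatically [7,8].

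The general counting statistics with probes was formulated by Pilgram, Samuelsson, Förster and Büttiker [9,10]. They proved that one single-channel probe is equivalent to phase averaging. They also found that the equivalence is lost for several probes or several channels, where the nonlinear probe equations must in general be solved numerically.

In this paper we restore the equivalence for every conductor and every set of probes, by replacing the random phases with random unitary matrices that couple many copies of the conductor [Eq. (14)]. This determines the structure of the two-terminal statistics [Eq. (16)]. We use that structure to solve the problem posed in Ref. [3] for all cumulants and all dephasing strengths, with controlled errors [Eqs. (28) and (37)].

The physical idea closest to ours is the closed dephasing stub of Beenakker and Michaelis [11]. Section 3 also borrows two mathematical ideas: the interpretation of a saddle point by counting in covers of a graph [12], and the averaging of determinants by means of exterior powers [13].

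## 2. Transmitted charge

Consider a conductor with a unitary $n\times n$ scattering matrix $S$ at energy $E$. The terminals $\alpha$ have $N$ channels in total. The probes $p=1,\dots,K$ have $N_p$ channels each, so $n=N+N_\phi$ with $N_\phi=\sum_pN_p$. Every lead has an occupation $f$ and a real counting field $\lambda$, which we also regard as diagonal matrices.

If the probes were ordinary reservoirs, the cumulants would be generated by the Levitov–Lesovik function [14]

$$H(S)=\ln\det\left(1-f+fe^{-\lambda}S^\dagger e^{\lambda}S\right).\tag{1}$$

A dephasing probe accumulates no charge at any energy. For a slowly responding probe and a long counting time $t$, the charges $Q_\alpha$ then obey [9,10]

$$\ln\Big\langle e^{\sum_\alpha\lambda_\alpha Q_\alpha/e}\Big\rangle=\frac th\int dE\,F,\qquad F=H\ \text{ at }\ \frac{\partial H}{\partial f_p}=\frac{\partial H}{\partial\lambda_p}=0.\tag{2}$$

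We take Eq. (2) as the definition of the model. It contains the feedback found in Ref. [4].

We assume that each probe is connected to a terminal, directly or through other probes. At $\lambda_\alpha=0$ there is then a nondegenerate stationary point, with $\lambda_p=0$ and with $f_p$ fixed by the vanishing of the mean probe currents. Its continuation to small $\lambda_\alpha$ generates the cumulants. We take $0<f_\alpha<1$ and treat zero temperature as a limit.

For each lead introduce the positive variables $z=e^\lambda$ and $w=e^\lambda(1-f)/f$, with diagonal matrices $Z$ and $W$. Then $f=z/(z+w)$ and

$$H=\ln P-\ln\det(W+Z),\qquad P=\det(W+S^\dagger ZS).\tag{3}$$

By the Cauchy–Binet formula,

$$P=\sum_{|I|=|J|}|\det S_{JI}|^2\prod_{i\notin I}w_i\prod_{j\in J}z_j,\tag{4}$$

where $I$ and $J$ are the sets of occupied incoming and outgoing channels. The stationarity conditions become

$$\frac{\partial\ln P}{\partial z_p}=\frac{\partial\ln P}{\partial w_p}=\frac{N_p}{z_p+w_p}.\tag{5}$$

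These equations have a positive solution for all real $\lambda_\alpha$. With $\Pi_p$ the projector on probe $p$, they describe a fixed point of the map

$$z_p\mapsto\frac{N_p}{\mathrm{Tr}\,\Pi_p(W+S^\dagger ZS)^{-1}}-w_p,\qquad
w_p\mapsto\frac{N_p}{\mathrm{Tr}\,\Pi_p(SWS^\dagger+Z)^{-1}}-z_p.\tag{6}$$

If $z_-\le Z\le z_+$, then $(W+z_+)^{-1}\le(W+S^\dagger ZS)^{-1}\le(W+z_-)^{-1}$, so the new $z_p$ again lies in $[z_-,z_+]$. The same holds for $w_p$. The map thus preserves the box spanned by the terminal values, and Brouwer's theorem gives a fixed point.

We now let $F$ denote the value of $H$ at any positive solution. The next section shows that the choice is immaterial.

## 3. Coherent representation of the probes

Write $S$ in blocks $s_{00},s_{0\phi},s_{\phi0},s_{\phi\phi}$, where $0$ refers to the terminals. Take $M$ identical copies of the conductor, so that each block is tensored with the $M\times M$ unit matrix. Close the $MN_p$ channels of probe $p$ by a mirror with reflection matrix $U_p$.

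The $U_p$ are independent and Haar distributed in $\mathrm U(MN_p)$, and $\mathbb E$ denotes the average over them. With $U=\bigoplus_pU_p$, the resulting conductor has scattering matrix

$$S_U=s_{00}+s_{0\phi}U(1-s_{\phi\phi}U)^{-1}s_{\phi0}.\tag{7}$$

For almost every $U$ the inverse exists and $S_U$ is unitary. This conductor is phase coherent and has no probes. We will compare $H(S_U)$ with $MF$. Constants in this section may depend on $S$, $f_\alpha$ and $\lambda_\alpha$, but not on $M$.

Let $W_0,Z_0$ be the terminal blocks of $W,Z$, and define

$$D(U)=|\det(1-s_{\phi\phi}U)|^2\det(W_0+S_U^\dagger Z_0S_U)=\sum_{I,J}|\mathcal A_{JI}|^2\prod_{i\notin I}w_i\prod_{j\in J}z_j.\tag{8}$$

Here $I,J$ are sets of terminal channels of the $M$ copies, and $\mathcal A_{JI}=\det(1-s_{\phi\phi}U)\det(S_U)_{JI}$. The Schur complement formula gives

$$\mathcal A_{JI}=\det\begin{pmatrix}(s_{00})_{JI}&(s_{0\phi})_{J}\,U\\-(s_{\phi0})_{I}&1-s_{\phi\phi}U\end{pmatrix}
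=\sum_{I',J'}(-1)^{|J'|}\det S_{J\cup J',\,I\cup I'}\,\det U_{I'J'}.\tag{9}$$

In the second step we expanded the unit block and used Cauchy–Binet. The sets $I',J'$ consist of probe channels.

The minor $\det U_{I'J'}$ vanishes unless $I'$ and $J'$ contain the same number $k_p$ of channels of each probe. The remaining minors are the matrix elements of the inequivalent irreducible representations $\bigotimes_p\Lambda^{k_p}$, of dimension $d_k=\prod_p\binom{MN_p}{k_p}$. Schur orthogonality and Eq. (4) therefore give the exact formula

$$\mathbb E D=\sum_k\frac{c_k}{d_k},\tag{10}$$

where $c_k$ is the coefficient of $\prod_pz_p^{k_p}w_p^{MN_p-k_p}$ in $P^M$.

We bound this sum from both sides. At the stationary point put $r_p=z_p+w_p$ and $P_*=P/\prod_pr_p^{N_p}$. For a single copy, $\ln P_*=F+\ln\det(W_0+Z_0)$.

*Upper bound.* The function $\ln P$ is concave in the positive variables $z_p,w_p$, because $\ln\det$ is concave on positive matrices. By Eq. (5), the stationary point maximizes it on the set $z_p+w_p=r_p$. Evaluate $P^M$ at $z_p=r_p\nu_p$ with $\nu_p=k_p/MN_p$. Since all coefficients are nonnegative,

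$$c_k\prod_p\nu_p^{k_p}(1-\nu_p)^{MN_p-k_p}\le P_*^M.$$

The binomial distribution with parameter $\nu_p$ has its mode at $k_p$, where its probability is at least $(MN_p+1)^{-1}$. Hence $c_k/d_k\le P_*^M\prod_p(MN_p+1)$.

*Lower bound.* At the stationary point, the terms of Eq. (4) divided by $P$ form a probability distribution for $(I,J)$. By Eq. (5), the numbers of electrons that enter and leave probe $p$ both have mean $N_pf_p$. In $M$ independent draws, both totals equal $k_p$ for every $p$ with probability

$$c_kP_*^{-M}\prod_pf_p^{k_p}(1-f_p)^{MN_p-k_p}\le\frac{c_k}{d_k}P_*^{-M}.$$

The sum of the left side over $k$ is the return probability of a random walk on $\mathbb Z^K$. Its steps are bounded and have mean zero. They also vanish with positive probability, because of the term $I=J=\emptyset$. By the local limit theorem [15], the return probability is at least a constant times $M^{-K/2}$.

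The two bounds give

$$\ln\mathbb ED=M\ln P_*+O(\ln M).\tag{11}$$

It remains to interchange the logarithm and the average. We use concentration of measure [16]. If a real function $g$ on a product of unitary groups, each of dimension at least $M$, has Lipschitz constant $L$ in the Hilbert–Schmidt norm, then

$$\ln\mathbb E\,e^{g}-\mathbb E g\le CL^2/M\tag{12}$$

with an absolute constant $C$.

Resonances prevent a direct application to $\ln D$, so we damp them by replacing $U$ with $\sigma U$, $0<\sigma<1$. This has three consequences.

First, $D(\sigma U)$ is a sum of squared moduli of polynomials in $\sigma$, so its logarithm is subharmonic in complex $\sigma$. The Haar measure is invariant under a global phase. Hence $\mathbb E\ln D(U)\ge\mathbb E\ln D(\sigma U)$.

Second, each term of Eq. (10) acquires a factor $\sigma^{2\sum_pk_p}\ge\sigma^{2MN_\phi}$.

Third, for every contraction $U$ the matrix $S_{\sigma U}$ is a contraction, with variation

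$$\delta S_{\sigma U}=\sigma s_{0\phi}(1-\sigma Us_{\phi\phi})^{-1}\,\delta U\,(1-\sigma s_{\phi\phi}U)^{-1}s_{\phi0}.$$

The inverses have norm at most $(1-\sigma)^{-1}$, and $W_0+S_{\sigma U}^\dagger Z_0S_{\sigma U}\ge W_0>0$. Thus $\ln D(\sigma U)$ has Lipschitz constant $O(\sqrt M(1-\sigma)^{-2})$.

Combining these facts with Eq. (12) and Jensen's inequality, we obtain

$$0\le\ln\mathbb ED-\mathbb E\ln D\le2MN_\phi\ln(1/\sigma)+C'(1-\sigma)^{-4}.\tag{13}$$

For $1-\sigma=M^{-1/5}$ the right side is $O(M^{4/5})$. The positive part of $\ln(D/\mathbb ED)$ has mean at most one, because $\ln x\le x$. Therefore $\mathbb E|\ln D-M\ln P_*|=O(M^{4/5})$.

The special choice $W_0=Z_0=\frac12$ has $P_*=1$ and $D=|\det(1-s_{\phi\phi}U)|^2$. The logarithm of the first factor in Eq. (8) is thus itself $O(M^{4/5})$ in mean absolute value. Subtracting it, we arrive at our first result:

$$\boxed{\ \mathbb E\left|\frac1MH(S_U)-F\right|=O(M^{-1/5}).\ }\tag{14}$$

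Equation (14) holds for every $S$, any number of terminals and probes, and all real counting fields. The ensemble of mirrors does not depend on $f_\alpha$ or $\lambda_\alpha$. Since $H(S_U)$ does not refer to a stationary point, all positive solutions of Eq. (5) give the same $F$. The functions $H(S_U)/M$ are analytic and uniformly bounded for small complex $\lambda_\alpha$, so all cumulants converge as well.

For one single-channel probe, diagonalizing $U$ splits the system into $M$ conductors, each closed by a uniformly distributed phase. This recovers the result of Refs. [9,10]. Those works attribute the failure of phase averaging for two probes to interference between paths that visit the probes in different orders. Scalar phases commute and preserve that interference, whereas the matrices $U_p$ do not commute.

## 4. Effective transmission eigenvalues

For two terminals $L,R$, Eq. (1) reduces to $H(S_U)=\sum_j\ln(1+T_j\omega)$ [14]. The $T_j$ are the transmission eigenvalues of $S_U$, and

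$$\omega=f_L(1-f_R)(e^\lambda-1)+f_R(1-f_L)(e^{-\lambda}-1),\qquad\lambda=\lambda_R-\lambda_L.\tag{15}$$

The mean density of the $T_j$ per copy is a positive measure on $[0,1]$ of mass $\min(N_L,N_R)$. It does not depend on $f_\alpha$ or $\lambda_\alpha$. By compactness and Eq. (14), every limit point $\rho$ of these measures satisfies

$$\boxed{\ F=\int_0^1\rho(dT)\,\ln(1+T\omega),\qquad\rho\ge0,\qquad\int_0^1\rho(dT)=\min(N_L,N_R).\ }\tag{16}$$

The expansion in $\omega$ fixes the moments of $\rho$, so $\rho$ is unique. Equation (16) extends to $f_\alpha=0,1$ by continuity.

Any two-terminal network of probes thus has generalized binomial statistics. That property is known for coherent noninteracting electrons, and its violation is used to detect interactions [17]. Equation (16) shows that dephasing probes can never violate it.

The occupations and the counting field enter only through $\omega$, as they do for the symmetric exclusion process [18]. The statistics at zero temperature therefore determines that at all temperatures, for energy-independent $S$.

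At zero temperature, $\omega=e^\lambda-1$ in an energy window of width $eV$. Write $\langle\langle Q^k\rangle\rangle=e^k(eVt/h)\,C_k$. The $k$th factorial cumulant is proportional to $(-1)^{k-1}\int T^k\rho(dT)$, so the factorial cumulants alternate in sign.

With $x=T(1-T)$, the cumulants $C_2,C_3,C_4$ are the integrals of $x$, $x(1-2T)$ and $x(1-6x)$. Positivity of $\rho$ and the Cauchy–Schwarz inequality give, for example,

$$C_4\le C_2,\qquad3C_3^2\le C_2(C_2+2C_4).\tag{17}$$

## 5. Semiclassical cumulants

We now take two terminals and one probe, with projector $\Pi$, and separate $F$ exactly into a semiclassical part and a quantum correction.

Let $a=(1-W)/(1+W)$ and $b=(1-Z)/(1+Z)$. Multiplying out gives $(1+W)(1-aS^\dagger bS)(1+S^\dagger ZS)=2(W+S^\dagger ZS)$, so

$$H=\ln\det(1-aS^\dagger bS)-\ln\det(1-ab).\tag{18}$$

A similar change of variables underlies the loop expansion of Ref. [19]. Define

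$$x_{L,R}=\frac{N_{L,R}}N,\qquad\kappa=x_Lx_R,\qquad\Delta=x_R-x_L,\qquad\Theta=x_R\Pi_L-x_L\Pi_R,\tag{19}$$

where $\Pi_L,\Pi_R$ project on the terminals. Then $\mathrm{Tr}\,\Theta=0$ and $\Delta^2=1-4\kappa$.

By Eq. (16) we may choose any terminal values that produce a given $\omega$. For small $y>0$ we take $a=\sqrt y\,(\Theta+u\Pi)$ and $b=\sqrt y\,(\Theta+v\Pi)$, with $u,v$ the probe variables. Evaluating Eq. (18) for one perfectly transmitted channel gives

$$1+\omega=\frac{(1+\kappa y)^2}{(1-x_L^2y)(1-x_R^2y)},\qquad\text{or}\qquad
\kappa y=\frac{\sqrt{1+\omega}-\sqrt{1+\Delta^2\omega}}{\sqrt{1+\omega}+\sqrt{1+\Delta^2\omega}}.\tag{20}$$

Equation (18) now reads

$$F=F_0+\Psi,\qquad F_0=-N_L\ln(1-x_R^2y)-N_R\ln(1-x_L^2y),\tag{21}$$

where $\Psi$ is the stationary value in $u,v$ of

$$\Phi(u,v)=\ln\det\left[1-y(\Theta+u\Pi)S^\dagger(\Theta+v\Pi)S\right]-N_\phi\ln(1-yuv).\tag{22}$$

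By analyticity, these relations hold for all small $y$, at any temperature.

Since $y=\omega+O(\omega^2)$, each cumulant is a finite combination of Taylor coefficients in $y$. At zero temperature,

$$y=\lambda-\tfrac12\Delta^2\lambda^2+\left(\tfrac14\Delta^4+\kappa^2-\tfrac1{12}\right)\lambda^3+\Delta^2\left(\tfrac1{12}-\tfrac18\Delta^4-\tfrac32\kappa^2\right)\lambda^4+\cdots.$$

The term $F_0$ depends neither on $S$ nor on the probe. It gives $C_1=N\kappa$, $C_2=N\kappa^2$, $C_3=-N\kappa^2\Delta^2$ and $C_4=N\kappa^2(1-12\kappa+30\kappa^2)$. These are the phase-coherent values of Ref. [3].

We will also need a bound valid for every $S$. For complex $|y|\le\frac14$ one has $|\omega|\le\frac49$. Equation (16) and Cauchy's estimate then show that each coefficient of $\Psi=\sum_k\Psi_ky^k$ is $O(N)$.

## 6. Effect of dephasing on the quantum corrections

For a chaotic cavity with ballistic contacts, $S$ is drawn from the circular orthogonal ensemble ($\beta=1$) or the circular unitary ensemble ($\beta=2$). From now on $\mathbb E$ denotes that average. Put

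$$A=\Theta,\quad B=S^\dagger\Theta S,\quad\gamma=\frac{N_\phi}N,\quad\theta=\frac{\mathrm{Tr}\,\Theta^2}n=\frac\kappa{1+\gamma},\quad m=\min(N,N_\phi).$$

For a random quantity, $O(\epsilon)$ means that its $L^q$ norm is at most a constant times $\epsilon$, for every finite $q$. The constants may depend on $q$ and on the order in $y$, but not on $N_L,N_R,N_\phi$.

We use two standard facts.

**(a) Concentration [16].** A function of $S$ with Lipschitz constant $L$ deviates from its mean by $O(L/\sqrt n)$, with Gaussian tails. For $\beta=1$, write $S=V^TV$ with $V$ Haar distributed.

**(b) Asymptotic freeness [20].** Consider a word whose letters are bounded diagonal matrices $C$ and their rotations $S^\dagger CS$. Its mean trace is $n\tau+O(\nu/n)$, where $\nu$ is the smallest rank of a letter. The free value $\tau$ equals $n^{-1}\mathrm{Tr}$ on either family of letters, and vanishes on alternating products of traceless letters.

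The error in (b) follows from the Weingarten expansion. Its subleading terms are $O(1)$ times products of normalized traces, and one of those traces is $O(\nu/n)$. Freeness also implies that distinct alternating words in $A,B$ are orthogonal under $\tau$, and that such a word of length $l$ has squared norm $\theta^l$.

We first eliminate the probe variables. With $\chi_k=\mathrm{Tr}(AB)^k$, Eq. (22) expands as

$$\Phi=-\sum_{k\ge1}\frac{\chi_ky^k}k+y\left[\Gamma uv-uX-vY+yR(u,v)\right].\tag{23}$$

Here $X=\sum_{j\ge0}X_jy^j$ and $Y=\sum_{j\ge0}Y_jy^j$, with

$$X_j=\mathrm{Tr}\,\Pi B(AB)^j,\qquad Y_j=\mathrm{Tr}\,S^\dagger\Pi S\,A(BA)^j,\qquad\Gamma=\mathrm{Tr}\,s_{0\phi}^\dagger s_{0\phi}.\tag{24}$$

At each order in $y$, the remainder $R$ is a polynomial in $u,v$ with no constant or linear terms.

Its coefficients are $O(m)$. To see this, take complex $|u|,|v|\le1$ and consider the contraction $(\Theta+u\Pi)S^\dagger(\Theta+v\Pi)S$. It differs from $AB$ by a matrix of rank at most $2N_\phi$, and from the scalar $uv$ by a matrix of rank at most $2N$. Also $|\chi_k|\le N$. Each order of $\Phi(u,v)-\Phi(0,0)$ is therefore $O(m)$, and Cauchy's estimate bounds its coefficients.

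The quantities in Eq. (24) are bounded by $m$ and have Lipschitz constants $O(\sqrt m)$. The free values of $X_j$ and $Y_j$ vanish, as one sees by splitting $\Pi$ into a traceless part and a scalar. Facts (a) and (b) give $X_j,Y_j=O(\sqrt{m/n})$. Furthermore,

$$\mathbb E\Gamma=\frac{NN_\phi}{n+\delta_{\beta1}}\ge\frac m3,$$

so $\Gamma\ge m/4$ except with probability exponentially small in $n$.

The stationarity conditions are $\Gamma v=X-y\,\partial_uR$ and $\Gamma u=Y-y\,\partial_vR$. Solving them order by order shows that $(\Psi_k+\chi_k/k)/m$ is a polynomial in $X_j/m$, $Y_j/m$, $m/\Gamma$ and the coefficients of $R/m$. Every monomial is at least quadratic in the $X_j/m$ and $Y_j/m$.

When $\Gamma\ge m/4$, all these variables are bounded, so $|\Psi_k+\chi_k/k|\le C\sum_{j<k}(X_j^2+Y_j^2)/m$. On the exceptional event we use the bound $O(N)$ from Section 5. Consequently,

$$\Psi_k=-\chi_k/k+O(1/n).\tag{25}$$

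Without a probe there is no error term.

Next we find the distribution of the $\chi_k$. After a common unitary conjugation we may take $A=V\Theta V^\dagger$ with $V$ Haar distributed. Then $B=\Theta$ for $\beta=2$, and $B=A^T$ for $\beta=1$.

Let $\partial_{ij}$ be the derivation $\partial_{ij}A=[E_{ij},A]$, with $E_{ij}$ a matrix unit. By unitary invariance, the derivative of any polynomial has mean zero. We apply this to $\sum_{ij}\partial_{ij}\{[(AB)^k]_{ij}\,g\}$, where $g$ is a polynomial in the $\chi_l$. The sums are evaluated with

$$\sum_{ij}(CE_{ij}C')_{ij}=\mathrm{Tr}\,C\,\mathrm{Tr}\,C',\qquad\sum_{ij}(CE_{ji}C')_{ij}=\mathrm{Tr}\,CC'^T,\qquad
\partial_{ij}\chi_l=\frac{2l}\beta\left[(AB)^l-(BA)^l\right]_{ji}.$$

With $q_j=\mathrm{Tr}\,A(BA)^j$ and $q'_j=\mathrm{Tr}\,B(AB)^j$, we obtain the exact identity

$$\begin{aligned}
\mathbb E\,g\Big\{&n\chi_k+\sum_{j=1}^{k-1}\chi_j\chi_{k-j}-\sum_{j=0}^{k-1}q_jq'_{k-1-j}
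+\delta_{\beta1}\sum_{j=0}^{k-1}\big[\chi_k-\mathrm{Tr}\,A(BA)^jA(BA)^{k-1-j}\big]\Big\}\\
&=\frac2\beta\sum_ll\,\mathbb E\,\frac{\partial g}{\partial\chi_l}\big[\mathrm{Tr}(AB)^k(BA)^l-\chi_{k+l}\big].
\end{aligned}\tag{26}$$

By (a) and (b), the $\chi_j,q_j,q_j'$ are $O(1)$. The two other traces equal $n\theta^k\delta_{2j+1,k}$ and $n\theta^{2k}\delta_{kl}$, up to $O(1)$. Dividing by $n$ gives

$$\mathbb E\,\chi_kg=\delta_{\beta1}\frac{1-(-1)^k}2\,\theta^k\,\mathbb Eg+\frac{2k}\beta\,\theta^{2k}\,\mathbb E\frac{\partial g}{\partial\chi_k}+O(1/n).\tag{27}$$

This is the moment recursion of independent Gaussian variables, and it determines all joint moments by induction on the degree. Together with Eq. (25) it yields

$$\boxed{\ F\simeq F_0(y)-\delta_{\beta1}\,\mathrm{artanh}\,\mu+\sqrt{\frac2\beta}\sum_{k\ge1}\xi_k\frac{\mu^k}{\sqrt k},\qquad\mu=\frac{\kappa y}{1+\gamma}.\ }\tag{28}$$

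The $\xi_k$ are independent standard real Gaussians. The sign $\simeq$ means that, after $F_0$ is subtracted, every joint moment of the Taylor coefficients agrees up to $O\big(1/(N+N_\phi)\big)$, uniformly in the channel numbers. To this accuracy,

$$\mathbb EF=F_0-\delta_{\beta1}\,\mathrm{artanh}(\theta y),\qquad\mathrm{cov}[F(y),F(y')]=-\frac2\beta\ln(1-\theta^2yy').\tag{29}$$

Dephasing thus rescales the argument of one universal random function. At first order in $y$, Eq. (29) reproduces the known weak localization and conductance fluctuations [6].

The mean and covariance in Eq. (29) are one-loop quantities of the kind treated in Refs. [7,8]. Equation (28) derives them from the probe equations, with an error bound, and supplies the joint distribution.

For the cumulant at issue in Ref. [3] we find

$$\mathbb EC_4=N\kappa^2(1-12\kappa+30\kappa^2)+\delta_{\beta1}\,\theta\Delta^2\left(1-24\kappa+84\kappa^2+12\theta^2\right)+O(1/n).\tag{30}$$

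The strongly dephased value reported there is $N\kappa^2(1-9\kappa+18\kappa^2)$, obtained by evaluating the noise sources at the mean probe occupation. Equation (30) confirms the correction of Ref. [4] at every dephasing strength. Because the error is uniform, we also have $F\to F_0$ as $N_\phi\to\infty$ at fixed $N_L,N_R$, even for single-channel contacts.

## 7. Broken time-reversal symmetry

For $\beta=2$ the average in Eq. (29) does not depend on dephasing, so we go one order further. We let $N\to\infty$ at fixed $\kappa>0$ and $\gamma>0$, working order by order in $y$. The fluctuations of the probe variables now contribute.

We need second-order freeness [21]. It states that traces of cyclically alternating words in traceless letters have a limiting covariance that vanishes if the lengths differ. For equal lengths, one reverses one word, pairs the letters, multiplies the values of $\tau$ on the pairs, and sums over cyclic rotations. The means of these traces are $O(1/n)$, because the unitary Weingarten expansion proceeds in powers of $n^{-2}$.

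Put $\eta=N/n=1/(1+\gamma)$, $\zeta=\kappa y$ and $\Pi^\circ=\Pi-(1-\eta)$, so that $\mu=\eta\zeta$. Define

$$\chi=\sum_{k\ge1}\chi_ky^k,\qquad\ell=\sum_{k\ge1}y^k\,\mathrm{Tr}\,\Pi^\circ B(AB)^{k-1},\qquad q=\sum_{j\ge0}q_jy^{j+1}.$$

The series $\ell'$ and $q'$ are obtained by exchanging $A$ with $B$ and replacing $\Pi^\circ$ by $S^\dagger\Pi^\circ S$. Since $\tau(\Pi^\circ\Theta)=0$ and $\tau(\Pi^{\circ2})=\eta(1-\eta)$, the series $\chi,\ell,\ell'$ are uncorrelated in the limit, with

$$\mathbb E\chi^2\to\frac{\mu^2}{(1-\mu^2)^2},\qquad\mathbb E\ell^2,\ \mathbb E\ell'^2\to\frac{1-\eta}\kappa\,\frac{\mu^2}{1-\mu^2}.\tag{31}$$

The identity $\Theta^2=\theta+\Delta\Theta-\kappa\Pi^\circ$ gives

$$q=y(\Delta\chi-\kappa\ell)+\mu q',\qquad q'=y(\Delta\chi-\kappa\ell')+\mu q.$$

From Eq. (24), $yX=\ell+(1-\eta)q'$ and $yY=\ell'+(1-\eta)q$. Let a subscript $\pm$ denote the sum or difference of a pair, divided by $\sqrt2$, for the pairs $(\ell,\ell')$, $(q,q')$, $(X,Y)$ and $(u,v)$. Then

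$$\begin{aligned}
q_+&=\frac{\sqrt2\,y\Delta\chi-\zeta\ell_+}{1-\mu},& q_-&=-\frac{\zeta\ell_-}{1+\mu},\\
yX_+&=\frac{(1-\zeta)\ell_++\sqrt2\,(1-\eta)y\Delta\chi}{1-\mu},\qquad& yX_-&=\frac{(1+\zeta)\ell_-}{1+\mu}.
\end{aligned}\tag{32}$$

There are two contributions to $\mathbb E\Psi$. The first is $\mathbb E\Phi(0,0)$. Equation (26) with $g=1$ reads $n\,\mathbb E\chi=\mathbb E(qq'/y-\chi^2)$. Since $qq'=\frac12(q_+^2-q_-^2)$,

$$n\,\mathbb E\chi\to\frac{\Delta^2}\theta\frac{\mu^3}{(1-\mu)^2(1-\mu^2)^2}+\frac{2\gamma\mu^4}{(1-\mu^2)^3}-\frac{\mu^2}{(1-\mu^2)^2}.\tag{33}$$

Using $\Phi(0,0)=-\int_0^\mu\chi\,d\mu/\mu$, we obtain

$$n\,\mathbb E\Phi(0,0)\to\frac{\mu^2}{2(1-\mu^2)}-\frac{\gamma\mu^4}{2(1-\mu^2)^2}-\frac{\Delta^2y\mu^2(2-\mu)}{6(1-\mu)^3(1+\mu)}.\tag{34}$$

The second contribution comes from the shift of the stationary point. In the expansion that led to Eq. (25), terms cubic or higher in $X_j,Y_j$ are now $O(n^{-2})$. We may therefore keep only the part $\Phi_2$ of $\Phi$ that is quadratic in $u,v$. Replacing $\Phi_2$ by its free value changes $\Psi$ by a further $O(n^{-2})$.

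To find that value, split $\Theta+u\Pi$ and $\Theta+v\Pi$ into traceless parts and the scalars $\bar u=(1-\eta)u$ and $\bar v=(1-\eta)v$. In the free value of the log-determinant, the terms of order zero and one in $\bar u,\bar v$ are alternating words. They vanish whatever the traceless parts are. The second-order term, divided by $n$, is

$$-\tfrac12y^2(\bar u^2+\bar v^2)\,\tau\big([B(1-yAB)^{-1}]^2\big)-y\bar u\bar v\,\tau\big((1-yBA)^{-1}(1-yAB)^{-1}\big).$$

By orthogonality of alternating words, the two traces equal $\theta/(1-\mu^2)$ and $1/(1-\mu^2)$. Adding the term $N_\phi yuv$ from Eq. (22) gives

$$\Phi_2=\frac{\eta N_\phi y}2\left[\frac{1-\zeta}{1-\mu}u_+^2-\frac{1+\zeta}{1+\mu}u_-^2\right].\tag{35}$$

The linear part of $\Phi$ is $-y(u_+X_++u_-X_-)$, so at the stationary point

$$\Psi-\Phi(0,0)=-\frac y{2\eta N_\phi}\left[\frac{1-\mu}{1-\zeta}X_+^2-\frac{1+\mu}{1+\zeta}X_-^2\right]+O(n^{-2}).$$

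Averaging with Eqs. (31) and (32), we find

$$n\,\mathbb E[\Psi-\Phi(0,0)]\to\frac{\gamma\mu^2}{(1-\mu^2)^2}\left[1-\frac{\Delta^2y}{(1-\mu)(1-\zeta)}\right].\tag{36}$$

The sum of Eqs. (34) and (36) is our final result:

$$\boxed{\begin{aligned}
\mathbb EF=F_0+\frac1{N+N_\phi}\bigg\{&\frac{\mu^2}{2(1-\mu^2)}+\frac{\gamma\mu^2(2-\mu^2)}{2(1-\mu^2)^2}\\
&-\frac{\Delta^2y\mu^2}{(1-\mu)(1-\mu^2)^2}\left[\frac{(1+\mu)(2-\mu)}6+\frac\gamma{1-\kappa y}\right]\bigg\}+o(1/N).
\end{aligned}}\tag{37}$$

It also holds without a probe, where only Eq. (34) contributes. At zero temperature it gives, up to $o(1/N)$,

$$\mathbb EC_2=\kappa^2\left[N+\frac{1+2\gamma}{N(1+\gamma)^3}\right],\qquad
\mathbb EC_3=-\kappa^2\Delta^2\left[N+\frac{5+12\gamma}{N(1+\gamma)^3}\right].\tag{38}$$

At $\gamma=0$ these agree with the expansions of the exact coherent results [22],

$$\mathbb EC_2=\frac{N^3\kappa^2}{N^2-1},\qquad\mathbb EC_3=-\frac{\Delta^2N^2}{N^2-4}\,\mathbb EC_2.$$

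At this order even the mean shot noise depends on dephasing.

## 8. Conclusions

We have obtained three results within the dephasing-probe model.

(i) Every conductor with probes has the counting statistics, per copy, of a large coherent conductor [Eq. (14)]. For two terminals this implies a positive density of effective transmission eigenvalues [Eq. (16)]. Dephasing may change that density, but the statistics stays within the class produced by coherent scattering.

(ii) In a chaotic cavity, the cumulants deviate from their semiclassical values by jointly Gaussian corrections. Dephasing rescales the argument of their generating function by $N/(N+N_\phi)$ [Eq. (28)].

(iii) With broken time-reversal symmetry, the averaged cumulants first depend on dephasing at order $1/N$ [Eq. (37)].

Results (ii) and (iii) concern each fixed cumulant of a cavity with ballistic contacts and one probe. We have not found the exact ensemble average when all channel numbers are small. All three results rest on Eq. (2), which describes slowly responding probes. Whether Eq. (16) has an analogue for time-resolved monitoring [23] is a question we leave open.
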